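\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\M}{{\cal M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\free}{\operatorname{free}}
\newcommand{\pin}{\operatorname{pin}}
\newcommand{\idle}{\operatorname{idle}}
\newcommand{\MM}{\langle\langle{\cal M}\rangle\rangle}

\begin{document}

\title{Dual webs and decay of edge correlations for polygonal Markov fields beyond the consistent regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract}
{\it Schreiber represented the edge correlation functions of planar polygonal Markov fields by polygonal webs at the single inverse temperature $\beta=1$, where the field is consistent. We give a web representation valid for every real $\beta$. Its webs are finite systems of segments with T-shaped nodes and free ends, and their weights are non-negative for $\beta\ge1$. For activity densities bounded above and away from zero we draw two consequences. For all $\beta\ge1$, the correlation functions of each order are bounded uniformly in the volume and the temperature. On an interval $1\le\beta\le1+\delta_0$ they converge exponentially fast to a thermodynamic limit and cluster exponentially. The proofs play the positivity of the field against the positivity of its dual.}

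\section{Introduction}

The polygonal Markov fields of Arak and Surgailis \cite{AS1} are random collections of disjoint polygonal contours, in which total length $L$ is penalised by the factor $e^{-\beta L}$. They are often viewed as continuum relatives of the Ising model. Two temperature regions have been accessible. At the {\it consistency point} $\beta=1$ the field is traced by a Markovian particle system, which yields the partition function and the low order correlations in closed form \cite{AS1,ACS,SC08}. For large $\beta$, contour methods yield spontaneous magnetisation, a thermodynamic limit and mixing \cite{N1,SC05,SC08}. For early work on thermodynamic limits see \cite{SU1}.

The result closest to ours is Schreiber's Theorem 2 in \cite{SC09}. It states that at $\beta=1$ each edge correlation function is the expected {\it crop functional} of a branching polygonal web. Its martingale proof uses the particle system and is therefore tied to that one temperature. At the same temperature, exponential decay of edge correlations is proved for rectangular fields in \cite[Section 7]{SC08}, whereas for general fields \cite[Section 4.3]{SC09} reports a polynomial rate. We know of no result on decay of correlations between the two regions.

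In this paper we remove the consistency assumption. Theorem \ref{REPR} expresses the partition function and the edge correlations of all orders, for every $\beta\in\R$, as absolutely convergent integrals over {\it dual webs}. The temperature enters through a length penalty and through a factor $\beta-1$ at each free end of the web. For $\beta\ge1$ both sides of the duality have non-negative weights. Taking absolute values on the two sides in turn gives a Gaussian bound, from which we derive the uniform estimates of Theorem \ref{BOUND} on the whole half-line $\beta\ge1$. Theorem \ref{MIX} then gives the thermodynamic limit and exponential clustering on an interval $[1,1+\delta_0]$. All three theorems cover the isotropic length-interacting Arak process.

Several tools are borrowed. The change of basis behind Theorem \ref{REPR} is a continuum version of the weak graph transformation of Nagle and Wegner \cite{NA,WE}; compare also the loop calculus of \cite{CC}. Polygonal models with T-shaped nodes go back to \cite{AS1,ACS}. Theorem \ref{BOUND} plays the role of Ruelle's superstability estimate \cite{RU}. Comparing two independent copies by exchanging clusters is an idea from disagreement percolation \cite{BE}. We also use two counting theorems, due to Kahn \cite{KA} and to Sharir and Welzl \cite{SW}, which are stated where they are needed.

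Section \ref{FIELD} recalls the fields and Section \ref{WEB} introduces the dual webs. The results are stated in Section \ref{RES} and proved in Sections \ref{PREPR}, \ref{PBOUND} and \ref{PMIX}. A technical finiteness lemma is postponed to Section \ref{PFIN}.

\section{Polygonal Markov fields at arbitrary temperature}\label{FIELD}

We follow the set-up of \cite{SC09}. Write $[[A]]$ for the set of lines hitting $A\subseteq\R^2$, and $\mu$ for the invariant measure on lines, normalised by $\mu([[e]])=2|e|$ for segments $e$. The {\it activity measure} is $\M=m\mu$, with $m\ge0$ locally bounded. Domains $D$ are bounded, open and convex.

On a line $l$ let $\lambda_l$ be the image of $\M$ under $l'\mapsto l\cap l'$, so that $\lambda_l(e)=\M([[e]])$ for segments $e\subset l$. A {\it profile} is a bounded Borel function $f(l,x)$ of a line $l$ and a point $x\in l$. Constants and functions of $x$ alone are regarded as profiles. For a finite family $G$ of segments, with $l[e]$ the line extending $e$, put
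$$ L_f(G)=\sum_{e\in G}\int_e f(l[e],x)\,\lambda_{l[e]}(dx),\qquad
 \nu(f)=\int\M(dl)\int_{l\cap D}f(l,x)\,\lambda_l(dx). $$
Then $L:=L_1$ is the Hamiltonian of \cite{SC09}, and $\MM(D):=\nu(1)/2$ is the intersection measure of $D$.

A {\it system} in $D$ is a finite family of non-degenerate closed segments in $\bar D$, lying on distinct lines, in which each end of a segment is of one of the following kinds.
\begin{description}
\item[(Boundary)] It lies on $\partial D$.
\item[(V)] It lies in $D$ and is also an end of exactly one other segment.
\item[(T)] It lies in the relative interior of another segment.
\item[(Free)] It lies in $D$ and on no other segment.
\end{description}
Segments meet only at V-ends and T-ends. The reference measure $dG$ on systems is defined as follows. Sum over the number $n\ge0$ of segments and integrate their lines against $\frac1{n!}\M^{\otimes n}$. Given the lines, sum over the finitely many choices of the non-free ends, and integrate each free end on a line $l$ against $\lambda_l$.

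The polygonal field ${\cal A}^\beta_D$, $\beta\in\R$, is the random system with only boundary ends and V-ends whose law is proportional to $e^{-\beta L(\gamma)}d\gamma$. In the normalisation of \cite{SC09} its partition function is
$$ {\cal Z}^\beta_D=e^{-\M([[D]])}\int e^{-\beta L(\gamma)}\,d\gamma . $$

\section{Dual webs}\label{WEB}

A {\it configuration} is a system without T-ends; its segments are called edges. A {\it dual web}, or simply a web, is a system all of whose ends are T-ends or free. In contrast to the webs of \cite{SC09}, these have no crossings and involve no time direction.

\subsection{Marked systems}

A {\it marker collection} is a family $X=(l_i,x_i)_{i=1}^k$ with distinct points $x_i\in l_i\cap D$. Several markers may share a line. We always assume that $X$ is {\it regular}: no $x_i$ lies on a marker line other than $l_i$, no three distinct marker lines are concurrent, and no two meet on $\partial D$.

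An {\it $X$-marked} configuration or web may also have segments on the marker lines, which are not integrated over in $dG$. The following rules apply.
\begin{description}
\item[(M:Cover)] A segment on a marker line contains all marker points of that line.
\item[(M:Pin)] Such a segment may end at a marker point. This is a fifth kind of end, called {\it pinned}.
\item[(M:Idle)] A marker line may carry no segment only if it bears exactly one marker. It is then called {\it idle}.
\end{description}
We write $\free(G)$, $\pin(G)$ and $\idle(G)$ for the numbers of free ends, pinned ends and idle lines.

\begin{lemma}\label{FIN}
For all $D$, $X$ and $A>0$, the integral of $A^{\#G}$ over $X$-marked systems is finite. Here $\#G$ is the number of segments.
\end{lemma}

\subsection{Two generating functionals}

For profiles $b,\kappa$ and real $p,q$ define, with $0^0=1$,
\begin{equation}\label{ZDEF}
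 Z_X(b,\kappa;p,q)=\int e^{-L_b(G)}\,p^{\pin(G)}q^{\idle(G)}\prod_{\text{free ends }(l,x)}\kappa(l,x)\;dG,
\end{equation}
the integral being over $X$-marked configurations. The same integral over $X$-marked webs is denoted by $W_X(b,\kappa;p,q)$. For empty $X$ we write $Z(b,\kappa)$ and $W(b,\kappa)$. Since $L(G)\le\#G\cdot\M([[D]])$, Lemma \ref{FIN} shows that all these integrals converge absolutely.

\section{Web representation and decay of edge correlations}\label{RES}

\paragraph{Edge correlation functions}
The edge correlation function $\phi^\beta_D(X)$ is the probability element that ${\cal A}^\beta_D$ has an edge along $dl_i$ through $x_i$ for each $i$, divided by the product of $\M(dl)$ over the distinct marker lines. That is,
$$ \phi^\beta_D(X)=Z_X(\beta,0;0,0)/Z(\beta,0). $$
For $\beta=1$ this is the function represented in \cite{SC09}. We do not treat the singular marker positions considered there.

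\paragraph{Representation theorem}
Give a web $G$ the weight
$$ w_\beta(G)=(\beta-1)^{\free(G)}\,e^{-(1+\beta)L(G)}. $$

\begin{theorem}\label{REPR}
For every $\beta\in\R$, every domain $D$ and every marker collection $X$,
$$ {\cal Z}^\beta_D=e^{(3-2\beta)\MM(D)}\int_{\text{\rm webs}}w_\beta(G)\,dG,\qquad
 \phi^\beta_D(X)=\frac{\int_{X\text{\rm -marked webs}}(-1)^{\pin(G)}\,w_\beta(G)\,dG}{\int_{\text{\rm webs}}w_\beta(G)\,dG}. $$
The integrals converge absolutely.
\end{theorem}

Every extreme point of the convex hull of a web is a free or pinned end. Hence at $\beta=1$ the denominator equals $1$, and the numerator involves only webs inside the convex hull of the marker points. This recovers the known formula ${\cal Z}^1_D=e^{\MM(D)}$ and the independence of $\phi^1_D$ of $D$.

\paragraph{Uniform bounds and clustering}
For the remaining results we assume
\begin{description}
\item[(B)] $0<m_-\le m\le m_+<\infty$.
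\end{description}
Positive constants $c,C$ depend only on $m_\pm$, and $C_k$ may also depend on the total number $k$ of markers. Their values may change from line to line. A {\it cell set} $S$ is a non-empty finite union of closed unit squares of the integer grid, and $|S|$ is its area.

\begin{theorem}\label{BOUND}
Assume {\bf (B)}. For all $\beta\ge1$, domains $D$, marker collections $X$ and cell sets $S$,
$$ \phi^\beta_D(X)\le C_k,\qquad \mathbb{E}\exp\Big(\tfrac16L_{\one_S}({\cal A}^\beta_D)\Big)\le e^{C|S|}. $$
\end{theorem}

Below, distances involving marker collections refer to their points.

\begin{theorem}\label{MIX}
Assume {\bf (B)}. There is $\delta_0>0$, depending only on $m_\pm$, such that the following holds for $1\le\beta\le1+\delta_0$.
\begin{itemize}
\item[(i)] If $X$ is a marker collection in $D\subseteq D'$, then
$$ |\phi^\beta_D(X)-\phi^\beta_{D'}(X)|\le C_k\,e^{-c\dist(X,\partial D)}. $$
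\item[(ii)] If $X\cup Y$ is a marker collection in $D$, and $X$ and $Y$ have no line in common, then
$$ |\phi^\beta_D(X\cup Y)-\phi^\beta_D(X)\phi^\beta_D(Y)|\le C_k\,e^{-c\dist(X,Y)}. $$
\end{itemize}
\end{theorem}

Part (i) is the substitute for consistency when $\beta>1$. It also gives a limit for the field, which we identify with the random measure $f\mapsto L_f({\cal A}^\beta_D)$.

\begin{corollary}\label{LIM}
Under the assumptions of Theorem \ref{MIX}, as $D\uparrow\R^2$ the functions $\phi^\beta_D$ converge to functions satisfying (ii), and the random measures $f\mapsto L_f({\cal A}^\beta_D)$ converge in law in the vague topology. The limits do not depend on the sequence of domains.
\end{corollary}

\begin{remark}\rm
Theorem \ref{REPR} covers all temperatures, but Theorem \ref{MIX} does not cover the whole high temperature phase. Our $\delta_0$ is small, and for $\beta<1$ the web weights change sign, so that the proofs of Theorems \ref{BOUND} and \ref{MIX} do not apply. Clustering for $\beta<1$ and up to the critical point remains open. We make no claim about other boundary conditions or about the magnetisation.
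\end{remark}

\section{Proof of the representation Theorem \ref{REPR}}\label{PREPR}

Theorem \ref{REPR} is the case $b=\beta$, $\kappa=p=q=0$ of the following identity.

\begin{lemma}\label{DUAL}
For all profiles $b,\kappa$ and real $p,q$,
$$ Z_X(b,\kappa;p,q)=e^{\M([[D]])+\nu(3/2-b+2\kappa)}\;W_X(b+1,\;b-1-\kappa;\;-p-1,\;q+2p+1). $$
\end{lemma}

We write both sides as the integral of one vertex model with nilpotent weights.

\paragraph{The vertex model}
Take $n$ lines from $[[D]]$, in generic position, together with the marker lines. Attach to the lines commuting variables $a_l$ subject to $a_l^3=0$, and put $\epsilon_l=a_l^2$. The crossings and the marker points cut the chords $l\cap D$ into {\it links}. Each link is in state $0$ or $1$. The local weights are as follows, where $a=a_l$ and $\epsilon=\epsilon_l$.
\begin{itemize}
\item Each end of the chord $l\cap D$ carries the vector $(1,a)$, indexed by the state of its link.
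\item A marker on $l$ carries the matrix $O=\left(\begin{smallmatrix}q\epsilon&pa\\ pa&1\end{smallmatrix}\right)$, indexed by the states of its two links.
\item A crossing $x=l\cap l'$ carries a multilinear form in four vectors, one for each incident link. If $v,\tilde v$ are the vectors on the two links of $l$, put
$$ A=v_0\tilde v_0,\qquad B=v_1\tilde v_1,\qquad E=v_0\tilde v_1+v_1\tilde v_0 . $$
Write $b=b(l,x)$ and $\kappa=\kappa(l,x)$, and use primes for the corresponding quantities on $l'$. The form is
\begin{equation}\label{VERT}
 AA'+(1-b\epsilon')BA'+(1-b'\epsilon)AB'+aa'EE'+\kappa a\epsilon'EA'+\kappa'a'\epsilon AE' .
\end{equation}
\end{itemize}
The terms of (\ref{VERT}) describe an empty crossing, an edge passing along $l$ or $l'$, a V-node, and an edge ending on $l$ or $l'$. Let $\Pi$ be the sum, over all link states, of the product of the local weights. Let $[\Pi]$ be the coefficient in $\Pi$ of the product of $\epsilon_l$ over all lines, marker lines included. Put
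$$ I=\sum_{n\ge0}\frac1{n!}\int_{[[D]]^n}[\Pi]\,d\M^{\otimes n}. $$

\paragraph{First evaluation}
A maximal run of $1$'s on $l$ receives a factor $a_l$ at each of its two ends. Hence a line carries at most one run, and a line that carries one can contribute no further power of $a_l$. On a marker line, the matrix $O$ forces either a run containing all its markers, or a single marker with the entry $q\epsilon$. The runs therefore form an $X$-marked configuration $G$.

Each remaining line $l'$ must contribute $\epsilon_{l'}$ exactly once. It does so either by locating a free end, with weight $\kappa$, or by crossing an edge, with weight $-b$. Lines of the first kind integrate to $\kappa\,d\lambda_l$ at each free end. Lines of the second kind give $\sum_j(-L_b(G))^j/j!=e^{-L_b(G)}$. By Lemma \ref{FIN} the expansion converges absolutely, and so $I=Z_X(b,\kappa;p,q)$.

\paragraph{Second evaluation}
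On the line $l$ put $u=(1-\epsilon/2,\,a)$ and $w=(-a,\,1-\epsilon/2)$. Since $a^3=0$, the matrix $uu^T+ww^T$ is the identity. Insert it on every link, so that the link states become $u$ and $w$.

The vector $(1,a)$ equals $(1+\epsilon/2)u$. Thus boundary links are in state $u$, and each line acquires a factor $1+\epsilon$. At a marker,
$$ u^TOu=(q+2p+1)\epsilon,\qquad u^TOw=(p+1)a,\qquad w^TOw\equiv1\pmod\epsilon . $$
At a crossing, the triple $(A,B,E)$ equals
$$ (1-\epsilon,\,\epsilon,\,2a)\ \text{ for } uu,\qquad(-a,\,a,\,1-2\epsilon)\ \text{ for } uw,\qquad(\epsilon,\,1-\epsilon,\,-2a)\ \text{ for } ww. $$
When $l$ has the pair $uw$, every term of (\ref{VERT}) is divisible by $a$. So a maximal run of $w$'s again receives a factor $a$ at each end. Consequently, when $l$ has the pair $ww$ we may compute modulo $\epsilon$, and likewise for $l'$. Substitution into (\ref{VERT}) gives
$$
\begin{array}{c|c|l|l}
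 l&l'&\text{weight}&\text{picture formed by the $w$-links}\\ \hline
 uu&uu&1+(3-b-b'+2\kappa+2\kappa')\epsilon\epsilon'&\text{empty}\\
 uw&uu&-(b-1-\kappa)\,a\epsilon'&\text{free end}\\
 ww&uu&1-(b+1)\epsilon'&\text{straight passage}\\
 uw&uw&0&\text{V-node}\\
 ww&uw&-a'&\text{T-node}\\
 ww&ww&0&\text{crossing}
\end{array}
$$
and the symmetric entries. The runs of $w$'s therefore form an $X$-marked web.

The weight in the first row can be factored out at every crossing. Indeed, at a non-empty crossing one of the two lines carries a run, which annihilates $\epsilon\epsilon'$. The extracted factors use up single lines and pairs of lines, none of them marker lines. On integration they give
$$ e^{\M([[D]])}\quad\text{and}\quad
 \exp\Big(\tfrac12\iint_{l\cap l'\in D}(3-b-b'+2\kappa+2\kappa')\,\M(dl)\M(dl')\Big)=e^{\nu(3/2-b+2\kappa)} . $$
What remains is integrated as in the first evaluation, again with absolute convergence. We obtain the integral over marked webs with length profile $b+1$, weight $q+2p+1$ per idle line, and weights $-1$, $-(b-1-\kappa)$ and $p+1$ per T-end, free end and pinned end respectively. The total number of ends is even, so we may change the sign of all three end weights. This proves Lemma \ref{DUAL} and Theorem \ref{REPR}. $\Box$

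\section{Proof of Theorem \ref{BOUND}}\label{PBOUND}

We control configurations by deleting edges. This creates free ends, whose cost is bounded by duality.

\paragraph{A Gaussian bound}

\begin{lemma}\label{GAUSS}
Let $d,\kappa\ge0$ be profiles such that $\kappa$ is at most a constant multiple of $d$. Then, with $0/0=0$,
$$ Z(1+d,\kappa)\le e^{\nu(2\kappa+\kappa^2/d)}\,Z(1+d,0). $$
\end{lemma}

\paragraph{Proof}
Put $\kappa_j=(\kappa-2jd)_+$. Since $|d-\kappa|\le d+\kappa_1$, we have
$$ W(2+d,d-\kappa)\le W(2+d,d+\kappa_1). $$
Apply Lemma \ref{DUAL} to both sides, and then take absolute values in (\ref{ZDEF}). This gives
$$ Z(1+d,\kappa)\le e^{2\nu(\kappa+\kappa_1)}Z(1+d,-\kappa_1)\le e^{2\nu(\kappa+\kappa_1)}Z(1+d,\kappa_1). $$
Iterate until $\kappa_j=0$. The accumulated exponent is the $\nu$-integral of $2\kappa+4\sum_{j\ge1}\kappa_j$, and
$$ 4\sum_{j\ge1}\kappa_j\le\frac2d\int_0^\kappa(\kappa-s)\,ds=\frac{\kappa^2}d. \qquad\Box $$

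\paragraph{Deleting edges}
From now on assume {\bf (B)} and $\beta\ge1$. Put $\alpha=m_-/2$ and $\chi_A(x)=e^{-\alpha\dist(x,A)}$, with $\chi_\emptyset=0$. The measure $\lambda_l$ has density between $4\alpha$ and $2m_+$ with respect to length. If a profile satisfies $0\le f(l,x)\le F(x)$, then $\nu(f)\le C\int F(x)dx$. In particular $\nu(\chi_S)\le C|S|$ for cell sets $S$.

We use two parametrisations of a line $l$, by its intersections $y$ and $y'$ with distinct fixed lines $l_1$ and $l_2$:
\begin{equation}\label{PARAM}
 \M(dl)=\lambda_{l_1}(dy)\,\pi(y,dl),\qquad \M(dl)\le\frac{C}{|y-y'|}\,\lambda_{l_1}(dy)\lambda_{l_2}(dy').
\end{equation}
The first is a disintegration, with $\pi$ a probability kernel. The second follows from the classical formula $\mu(dl)=\sin\vartheta\sin\vartheta'\,dy\,dy'/|y-y'|$, where $\vartheta,\vartheta'$ are the angles of intersection.

We also need the theorem of Sharir and Welzl \cite{SW}: $n$ points in general position in the plane admit at most $O(10.05^n)$ perfect matchings by non-crossing straight segments. Any exponential bound would do, and the first is due to Ajtai, Chv\'atal, Newborn and Szemer\'edi \cite{ACNS}.

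\begin{lemma}\label{DEL}
Let $0\le g\le1/6$ and $0\le\kappa\le2$ be profiles. Let $\sigma:\R^2\to[0,1]$ be a Borel function with $g(l,x)e^{-2\alpha|x-y|}\le\sigma(y)^2$ for all $x,y\in l$. Then
$$ Z(\beta-g,\kappa)\le e^{C\nu(g)}\,Z(\beta,\kappa+C\sigma). $$
\end{lemma}

\paragraph{Proof}
Each edge of a configuration $\gamma$ is adjacent to at most two others. So the edges split into three classes of pairwise non-adjacent edges, and one class carries at least a third of $L_g(\gamma)$. Therefore
$$ e^{L_g(\gamma)}\le\sum_J\prod_{e\in J}\big(e^{3L_g(e)}-1\big), $$
where $J$ runs over all sets of pairwise non-adjacent edges. Delete the edges of $J$. Their V-ends become free ends of the remaining configuration $\gamma'$. Including its Boltzmann factor, a deleted edge $e$ has weight
$$ e^{-\beta L(e)}\big(e^{3L_g(e)}-1\big)\le3L_g(e)\,e^{-2\alpha|e|}. $$
There are three cases.
\begin{itemize}
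\item {\it Two V-ends $y,y'$.} Along $e$ we have $g\le\sigma(y)\sigma(y')e^{\alpha|e|}$, so the weight is at most $C|e|\sigma(y)\sigma(y')$. By the second formula in (\ref{PARAM}), this weight times $\M(dl[e])$ is at most $C\sigma(y)\sigma(y')$ times the reference measure of the two new free ends.
\item {\it One V-end $y$.} Along $e$ we have $g\le\sqrt g\le\sigma(y)e^{\alpha|e|}$, so the weight is at most $C\sigma(y)|e|e^{-\alpha|e|}$. Use the first formula in (\ref{PARAM}), and integrate out the direction and the other end, which is free or on $\partial D$. What is left is at most $C\sigma(y)$ times the reference measure of the new free end.
\item {\it No V-end.} Write $L_g(e)$ as an integral over $x\in e$, and integrate out the two ends for fixed $x$. The total weight of such an edge is at most $C\nu(g)$. Any number of them together contribute at most $e^{C\nu(g)}$.
\end{itemize}
Now fix $\gamma'$ and label each of its free ends as old, as arising in the first case, or as arising in the second. The deleted edges of the first case form a non-crossing perfect matching of the ends so labelled. These ends are almost surely in general position, so the number of matchings is at most a constant per end. Summing over the labels gives each free end a weight at most $\kappa+C\sigma$. $\Box$

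\paragraph{A self-improving estimate}

\begin{lemma}\label{RUELLE}
For every cell set $S$,
\begin{equation}\label{R1}
 Z(\beta-\tfrac16\one_S,\chi_S)\le e^{C|S|}Z(\beta,0).
\end{equation}
Moreover, if $K\ge1$, $0\le\kappa\le K\chi_S$ and $0<t\le1$, then
\begin{equation}\label{R2}
 Z(\beta,\kappa)\le\exp\big(CK^3\nu(\kappa)/t+Ct|S|\big)\,Z(\beta,0).
\end{equation}
\end{lemma}

\paragraph{Proof}
Fix $D$ and $\beta$, and let $\Theta\ge0$ be the least constant that can replace $C$ in (\ref{R1}) for all $S$. It is finite, because the left side is at most $Z(\beta-1/6,1)$ and $|S|\ge1$.

For $r=0,1,\ldots$ let $S_r=S+[-r,r]^2$. This is a cell set with $|S_r|\le(2r+1)^2|S|$. Put
$$ \tau_r=\tfrac t2(1-e^{-\alpha})e^{-\alpha r},\qquad\tau=1-\sum_r\tau_r\ge\tfrac12,\qquad\eta=\frac1{6\tau}\sum_r\tau_r\one_{S_r}. $$
Then $\eta\ge ct\chi_S$, and
$$ \beta=\tau(\beta+\eta)+\sum_r\tau_r(\beta-\tfrac16\one_{S_r}),\qquad\kappa\le(K\kappa)^\tau\prod_r\chi_{S_r}^{\tau_r}. $$
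The last inequality holds because $\chi_{S_r}\ge\kappa/K$ and $2\tau\ge1$. By H\"older's inequality,
$$ Z(\beta,\kappa)\le Z(\beta+\eta,K\kappa)^\tau\prod_rZ(\beta-\tfrac16\one_{S_r},\chi_{S_r})^{\tau_r}. $$
Apply Lemma \ref{GAUSS} to the first factor with $d=\beta-1+\eta$. Note that $(K\kappa)^2/d\le CK^3\kappa/t$ and $Z(\beta+\eta,0)\le Z(\beta,0)$. Bound the other factors using the definition of $\Theta$. We obtain
\begin{equation}\label{R3}
 \log\frac{Z(\beta,\kappa)}{Z(\beta,0)}\le\frac{CK^3}t\nu(\kappa)+Ct\,\Theta|S| .
\end{equation}
On the other hand, Lemma \ref{DEL} with $g=\frac16\one_S$ and $\kappa=\sigma=\chi_S$ gives
$$ Z(\beta-\tfrac16\one_S,\chi_S)\le e^{C|S|}Z(\beta,C\chi_S). $$
Combining this with (\ref{R3}) yields $\Theta\le C/t+Ct\Theta$ for all $0<t\le1$. Choosing $t$ small, depending only on $m_\pm$, shows that $\Theta\le C$. This is (\ref{R1}), and (\ref{R3}) becomes (\ref{R2}). $\Box$

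\paragraph{Removing markers}
Write $\chi_X$ for $\chi_{\{x_1,\ldots,x_k\}}$.

\begin{lemma}\label{MARK}
For profiles $b\ge1/2$ and $0\le\kappa\le2$,
$$ Z_X(b,\kappa;2,4)\le C_k\,Z(b,\kappa+\chi_X). $$
\end{lemma}

\paragraph{Proof}
Call an edge {\it primary} if it lies on a marker line, and {\it secondary} if it is not primary but is adjacent to a primary edge. There are at most $2k$ secondary edges. Delete the edges of both kinds. The kinds of their ends and their mutual adjacencies can be chosen in at most $C_k$ ways; fix one. The factors for pinned ends and idle lines are at most $C_k$. Each piece $e$ of an edge has Boltzmann factor at most $e^{-2\alpha|e|}$.

For each secondary edge choose an end $y$ at which it meets a primary edge. Let $x_i$ be the marker point on that primary edge nearest to $y$. The pieces $[x_i,y]$ obtained in this way do not overlap.

Suppose first that the other end $y'$ of the secondary edge is a V-node with a surviving edge. Apply the first formula in (\ref{PARAM}) on the surviving line. The Boltzmann factors of $[x_i,y]$ and $[y,y']$ have product at most $\chi_X(y')$. So $y'$ becomes a free end of weight at most $\chi_X(y')$.

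Otherwise apply the same formula on $l_i$, and integrate $e^{-2\alpha|x_i-y|}$ over $y$. The result is at most $C$.

Each free end of a deleted edge likewise integrates to at most $C$. For this we use the Boltzmann factor of the edge if it is secondary, and of its piece beyond the last marker if it is primary. All other ends are determined by the lines. Finally, the new free ends can be assigned to the secondary edges in at most $(2k)!$ ways. Summing over which free ends are new proves the lemma. $\Box$

\paragraph{Completing the proof of Theorem \ref{BOUND}}
The exponential moment equals $Z(\beta-\frac16\one_S,0)/Z(\beta,0)$, so it is bounded by (\ref{R1}). By Lemma \ref{MARK}, $Z_X(\beta,0;0,0)\le C_kZ(\beta,\chi_X)$. Now apply (\ref{R1}) with $S$ a union of at most $k$ squares covering the marker points. $\Box$

\section{Proof of Theorem \ref{MIX}}\label{PMIX}

Put $\delta=\beta-1\ge0$. Let ${\bf W}_{D,X}$ be the non-negative measure $w_\beta(G)dG/W(1+\beta,\delta)$ on $X$-marked webs in $D$. For empty $X$ it is a probability measure. By Theorem \ref{REPR},
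\begin{equation}\label{PHIW}
 \phi^\beta_D(X)=\int(-1)^{\pin(G)}\,{\bf W}_{D,X}(dG).
\end{equation}
We study pairs $(G_1,G_2)$ under a product measure ${\bf P}={\bf W}_{D_1,X_1}\otimes{\bf W}_{D_2,X_2}$, with $k$ markers in all. A {\it cluster} is a connected component of the union of all segments of $G_1$ and $G_2$. The aim is to show that large clusters have small mass.

\paragraph{The outer boundary of a cluster}
Fix an integer $N\ge2$ and put $R=7N^3$. A {\it flat arc} is a polygonal arc of length $N$ whose total absolute turning is at most $N^{-2}$. The {\it outer boundary} of a cluster $H$ is the boundary of the unbounded component $U$ of $\R^2\setminus H$. It is connected and has the same convex hull as $H$.

\begin{lemma}\label{GEOM}
If $z$ lies on the outer boundary of a cluster $H$, then the square $Q=z+[-R,R]^2$ contains a free end, a pinned end, or a flat arc contained in $H$.
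\end{lemma}

\paragraph{Proof}
Suppose $Q$ contains no free or pinned end. Then each point of $H\cap Q$ lies in the relative interior of a segment of $H$. The plane graph $(H\cap Q)\cup\partial Q$ therefore has no angle greater than $\pi$ inside $Q$, and its bounded faces are convex polygons.

One such face $P$ is contained in $U$ and has $z$ on its boundary. Since $U$ is connected and unbounded, $\partial P$ meets $\partial Q$. Walking along $\partial P$ from $z$, we stay in $H$ until we reach $\partial Q$, hence for a length at least $R$. This gives $7N^2$ consecutive arcs of length $N$. Their total turning is at most $2\pi$ by convexity, so one of them is flat. $\Box$

\paragraph{Free ends and flat arcs are rare}
A {\it block} $B$ is a closed square of the grid $R\mathbb{Z}^2$. Let $\hat B$ be the concentric closed square of side $3R$.

\begin{lemma}\label{RARE}
For each $\zeta\in(0,1)$ there are $N$ and $\delta_0>0$, depending only on $\zeta$ and $m_\pm$, with the following property. If $\delta\le\delta_0$ and $\hat B_1,\ldots,\hat B_j$ are disjoint, $j\ge0$, then each of the events
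\begin{itemize}
\item[(a)] every $\hat B_i$ contains a free end of $G_1$ or $G_2$,
\item[(b)] every $\hat B_i$ contains a flat arc lying in $G_1\cup G_2$,
\end{itemize}
has ${\bf P}$-mass at most $C_k\zeta^j$. Here $C_k$ may also depend on $\zeta$.
\end{lemma}

\paragraph{Proof}
Let $0\le f\le1/6$ and $0\le h\le1$ be profiles. Apply Lemma \ref{DUAL} with $b=\beta-f$, $\kappa=-f-h$ and $(p,q)=(-2,4)$. Then take absolute values and use Lemma \ref{MARK}. This gives
\begin{equation}\label{TILT}
\begin{aligned}
 \frac{W_X(1+\beta-f,\delta+h;1,1)}{W(1+\beta,\delta)}
 &=e^{\nu(f+2h)}\,\frac{Z_X(\beta-f,-f-h;-2,4)}{Z(\beta,0)}\\
 &\le C_k\,e^{\nu(f+2h)}\,\frac{Z(\beta-f,f+h+\chi_X)}{Z(\beta,0)} .
\end{aligned}
\end{equation}
With $f=h=0$, this and (\ref{R1}) show that ${\bf P}$ has total mass at most $C_k$. So we may assume $j\ge1$. In each case below we apply (\ref{TILT}) to both webs. The constants $C$ do not depend on $N$.

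\medskip\noindent{\it Event (a).}
If $\delta=0$, the event has mass zero. Otherwise take $f=0$, and let $h$ equal $R^{-4}$ on $\bigcup\hat B_i$ and $0$ elsewhere. The left side of (\ref{TILT}) is the ${\bf W}_{D,X}$-integral of $\prod_{\text{free ends}}(1+h/\delta)$.

Let $S$ be $\bigcup\hat B_i$ together with at most $k$ unit squares covering the marker points. Then
$$ h+\chi_X\le2\chi_S,\qquad\nu(h+\chi_X)\le C(jR^{-2}+k),\qquad|S|\le9R^2j+k. $$
By (\ref{R2}) with $t=R^{-2}$, the right side of (\ref{TILT}) is at most $C_ke^{C(j+kR^2)}$. On the event (a), the product over the free ends of both webs is at least $(\delta R^4)^{-j}$. Hence
\begin{equation}\label{EA}
 {\bf P}(\text{a})\le C_ke^{CkR^2}\,(C\delta R^4)^j .
\end{equation}

\noindent{\it Event (b).}
A {\it tube} is a rectangle of half-length $2N$ and half-width $3/N$, with centre in $N^{-1}\mathbb{Z}^2$ and with axis direction in $N^{-2}\mathbb{Z}\cap[0,\pi]$. Its area is $24$. A line is {\it aligned} with a tube if it meets the tube and makes an angle at most $2N^{-2}$ with its axis.

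Round off the initial point and direction of a flat arc. This shows that the arc lies in a tube and runs along lines aligned with that tube. At most $CN^{10}$ tubes are needed for all flat arcs in one $\hat B_i$. Fix such a tube $T_i$ for each $i$.

Take $h=0$. Let $f(l,x)=1/6$ if, for some $i$, $x\in T_i$ and $l$ is aligned with $T_i$; otherwise let $f(l,x)=0$. Then $\nu(f)\le Cj$. The left side of (\ref{TILT}) is the ${\bf W}_{D,X}$-integral of $e^{L_f(G)}$. Lemma \ref{DEL} applies with $g=f$ and
$$ \sigma(y)=\max_i\;\chi_{T_i}(y)\,\one\{y\text{ lies on a line aligned with }T_i\}. $$
At axial distance $s$ from the centre of $T_i$, the aligned lines fill a transverse interval of length at most $C(N^{-1}+sN^{-2})$. There $\chi_{T_i}\le e^{-\alpha(s-2N)_+}$. Integrating over $s$ gives $\nu(\sigma)\le Cj$.

Let $S$ consist of the unit squares meeting the tubes, together with at most $k$ squares covering the marker points. Then $|S|\le CNj+k$. The profile $\kappa=f+\chi_X+C\sigma$ satisfies $\kappa\le C\chi_S$ and $\nu(\kappa)\le C(j+k)$. By Lemma \ref{DEL} and by (\ref{R2}) with $t=N^{-1/2}$, the right side of (\ref{TILT}) is at most $C_ke^{C\sqrt N(j+k)}$.

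The $j$ arcs are disjoint. If they run along the chosen tubes, then $L_f(G_1)+L_f(G_2)\ge m_-Nj/3$. Summing over the choices of tubes, we get
\begin{equation}\label{EB}
 {\bf P}(\text{b})\le C_ke^{Ck\sqrt N}\big(CN^{10}e^{C\sqrt N-m_-N/3}\big)^j .
\end{equation}
Choose $N$ so that the bracket in (\ref{EB}) is at most $\zeta$. Then choose $\delta_0$ so that the bracket in (\ref{EA}) is at most $\zeta$. $\Box$

\begin{lemma}\label{DIAM}
There is $\delta_0>0$ such that, for $\delta\le\delta_0$ and all $r\ge0$,
$$ {\bf P}(\text{some cluster of diameter at least $r$ contains a marker point})\le C_ke^{-cr}. $$
\end{lemma}

\paragraph{Proof}
Let $H$ be such a cluster, and let $n$ be the number of blocks meeting its outer boundary. These blocks form a connected family, and $n\ge r/(2R)$. A marker point lies in the convex hull of the outer boundary, hence within distance $2nR$ of every block of the family. The usual count of lattice animals shows that there are at most $kA^n$ such families, where $A$ is an absolute constant.

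Discard the at most $16k$ blocks for which $\hat B$ contains a marker point. By Lemma \ref{GEOM}, each remaining $\hat B$ contains a free end or a flat arc. Sort the blocks by this alternative and by their grid coordinates modulo $4$. We find $j\ge(n-16k)/32$ blocks, with disjoint $\hat B$, for which (a) or (b) of Lemma \ref{RARE} holds. The mass in question is therefore at most
$$ \sum_{n\ge r/(2R)}kA^n\,2^{n+1}\,C_k\,\zeta^{(n-16k)/32}. $$
It remains to fix $\zeta$ so that $2A\zeta^{1/32}\le e^{-1}$. $\Box$

\paragraph{Completing the proof of Theorem \ref{MIX}}
Exchanging between $G_1$ and $G_2$ all the segments of a cluster produces another pair of webs. Indeed, each T-end moves together with the segment on which it rests, and distinct clusters are disjoint. The exchange preserves the union of the two webs, the product of their weights, the number of pinned ends and the reference measure.

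For (ii), use (\ref{PHIW}) to write $\phi^\beta_D(X\cup Y)$ and $\phi^\beta_D(X)\phi^\beta_D(Y)$ as the integrals of $(-1)^{\pin(G_1)+\pin(G_2)}$ against
$$ {\bf W}_{D,X\cup Y}\otimes{\bf W}_{D,\emptyset}\quad\text{and}\quad{\bf W}_{D,Y}\otimes{\bf W}_{D,X} $$
respectively. Consider the pairs in which no cluster contains both a point of $X$ and a point of $Y$. Exchange all clusters containing points of $X$, and transfer the idle lines of $X$ to the other web. Up to null sets, this is a measure-preserving bijection between the two sets of such pairs, so their contributions cancel. In every other pair, a cluster of diameter at least $\dist(X,Y)$ contains a marker point. Lemma \ref{DIAM} gives (ii).

For (i), compare ${\bf W}_{D,X}\otimes{\bf W}_{D',\emptyset}$ with ${\bf W}_{D,\emptyset}\otimes{\bf W}_{D',X}$. The two have the same normalising constant, and $w_\beta$ does not depend on the domain. The same exchange cancels the pairs in which all clusters containing points of $X$ lie in $D$. In every other pair one of these clusters has diameter at least $\dist(X,\partial D)$, and Lemma \ref{DIAM} applies again. $\Box$

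\paragraph{Proof of Corollary \ref{LIM}}
Compare two large domains with a disc contained in both. Part (i) shows that $\phi^\beta_D(X)$ converges to a limit independent of the sequence, and (ii) passes to the limit.

Let $f$ be a profile vanishing for $x$ outside a bounded set. Sorting $k$ points according to the edges on which they lie gives
$$ \mathbb{E}\,L_f({\cal A}^\beta_D)^k=\sum_{\cal P}\int\phi^\beta_D(X)\prod_{J\in{\cal P}}\Big(\M(dl_J)\prod_{i\in J}f(l_J,x_i)\,\lambda_{l_J}(dx_i)\Big). $$
Here ${\cal P}$ runs over the partitions of $\{1,\ldots,k\}$, and $X$ consists of the markers $(l_J,x_i)$, $i\in J$. Almost every such $X$ is regular. By Theorem \ref{BOUND} and dominated convergence, all these moments converge. By the exponential bound in the same theorem, the limiting moments determine a law. So $L_f({\cal A}^\beta_D)$ converges in law for each such $f$, which implies convergence in law of the random measures. $\Box$

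\section{Proof of Lemma \ref{FIN}}\label{PFIN}

A T-tessellation of $\bar D$ is a system with only T-ends and boundary ends. Kahn \cite[Theorem 2.1]{KA} proved that the number of T-tessellations having one segment on each of $n$ given lines is at most $t_n$, where $t_n=o((\varepsilon n)^n)$ for every $\varepsilon>0$.

Consider a marked system on $n$ lines, marker lines included. Outside a null set, no three of the lines are concurrent, no two meet on $\partial D$, and no free or pinned end lies on a second line. Select one of the two ends at each V-node. One after another, prolong the selected ends, the free ends and the pinned ends until they meet the current system or $\partial D$. By genericity, a prolongation can meet another segment only in its relative interior. The result is a T-tessellation on the same lines.

The original system can be recovered from this tessellation, the positions of the free ends, and a bounded amount of information per end. We record the kind of each end and, for each unselected V-end, the side on which its partner was prolonged. The position of each free end has total mass at most $\M([[D]])$. So the systems on the given lines have total mass at most $A_0^nt_n$, where $A_0\ge1$ depends only on $\M([[D]])$.

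At most $k$ of the lines are marker lines. The integral in Lemma \ref{FIN} is therefore at most
$$ \sum_{i=0}^k\binom ki\sum_{n\ge0}\frac{\M([[D]])^n}{n!}\,(AA_0)^{n+i}\,t_{n+i}, $$
which is finite by Kahn's bound and Stirling's formula. $\Box$

\end{document}
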